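\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{cons}{Construction}
\newtheorem*{ex*}{Example}
\newtheorem{rem}{Remark}

\begin{document}

\title{Upper and lower bound theorems for graph-associahedra\\ of $k$-degenerate and bridgeless graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Buchstaber and Volodin proved that the $\gamma$-vector of a graph-associahedron is at least that of the cyclohedron if the graph is Hamiltonian, and at most that of the stellohedron if the graph is a tree. We prove the first bound for every connected graph without bridges, and show that it is strict in every nontrivial entry unless the graph is a cycle. We extend the second bound to $k$-degenerate graphs for every $k$. The extremal polytopes come from complete split graphs and interpolate between the stellohedron and the permutohedron. This upper bound follows from an explicit inequality that holds for all connected graphs and is an equality for complete multipartite graphs. The corresponding sharp bounds for $g$-, $h$- and $f$-vectors follow.
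\end{abstract}

\section{Introduction}

The entries of the $h$-vector of a Delzant polytope are the even Betti numbers of its toric manifold (see \cite{BP}), so bounds for face numbers of such polytopes have a topological meaning. A large family of Delzant polytopes is formed by the nestohedra of Feichtner--Sturmfels \cite{FS} and Postnikov \cite{P}. It contains the graph-associahedra $P_\Gamma$ of Carr and Devadoss \cite{CD}. Paths, cycles, complete graphs and stars on $n+1$ nodes give the associahedron $As^n$, the cyclohedron $Cy^n$, the permutohedron $Pe^n$ and the stellohedron $St^n$.

An inequality between $\gamma$-vectors implies the same inequality between $g$-, $h$- and $f$-vectors. Volodin \cite{V} proved that the $\gamma$-vector of a flag nestohedron is nonnegative, as predicted by Gal's conjecture \cite{G}, and that it increases with the building set. Buchstaber and Volodin \cite{BV1,BV2} then obtained the following componentwise bounds for graphs on $n+1$ nodes:
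\begin{align*}
\gamma(As^n)&\leq\gamma(P_\Gamma)\leq\gamma(Pe^n)&&\text{if $\Gamma$ is connected;}\\
\gamma(Cy^n)&\leq\gamma(P_\Gamma)&&\text{if $\Gamma$ is Hamiltonian;}\\
\gamma(P_\Gamma)&\leq\gamma(St^n)&&\text{if $\Gamma$ is a tree.}
\end{align*}
Aisbett \cite{A} refined the bounds for trees by showing that tree shifts and flossing moves lower the $\gamma$-vector, which settled \cite[Conjecture 14.1]{PRW}.

More is known about the single entry $\gamma_1$, which up to an additive constant counts connected induced subgraphs. Dossou-Olory \cite{D1} proved that the cycle minimizes this number among 2-connected graphs, and found its maximum for a given independence number or chromatic number \cite{D2}. Its minimum for a given number of cut nodes is studied in \cite{AD}.

Our aim is to bound the whole $\gamma$-vector under much weaker hypotheses than in \cite{BV1}. A \emph{bridge} is an edge lying on no cycle. A graph is \emph{$k$-degenerate} if each of its nonempty subgraphs has a node of degree at most $k$; every graph of treewidth at most $k$ is an example. Let $Sp^n_k$ be the graph-associahedron of the \emph{complete split graph} on $n+1$ nodes, in which $k$ nodes are adjacent to all others and there are no further edges. Thus $Sp^n_1=St^n$ and $Sp^n_n=Pe^n$.

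\begin{thm*}
Let $\Gamma$ be a connected graph on $[n+1]=\{1,\dots,n+1\}$, where $n\geq2$.
\begin{enumerate}
\item[1)] If $\Gamma$ has no bridges, then $\gamma_i(Cy^n)\leq\gamma_i(P_\Gamma)$ for all $i$. Unless $\Gamma$ is a cycle, the inequality is strict for every $1\leq i\leq\lfloor n/2\rfloor$.
\item[2)] If $\Gamma$ is $k$-degenerate, $1\leq k\leq n$, then $\gamma_i(P_\Gamma)\leq\gamma_i(Sp^n_k)$ for all $i$. The complete split graph is $k$-degenerate, and for $k\leq n-3$ it is the only graph attaining equality for all $i$.
\item[3)] Let $y_v$ be the number of nodes $u<v$ not adjacent to $v$. Then, coefficientwise,
\[
\gamma(P_\Gamma)\leq\gamma(Pe^n)-\tau\sum_{v=1}^{n+1}\sum_{j=1}^{y_v}\binom{y_v}{j}\gamma(\Delta^{j-1})\gamma(Pe^{n-1-j}),
\]
with equality for complete multipartite graphs.
\end{enumerate}
\end{thm*}

Part 1) covers all 2-connected graphs. The two upper bounds of \cite{BV1} are the cases $k=1$ and $k=n$ of part 2), which we deduce from part 3). Neither 1) nor 2) follows from an inclusion of building sets: a bridgeless graph need not contain a spanning cycle, and a $k$-degenerate graph need not be a subgraph of the split graph.

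For the lower bound we extend to an arbitrary edge the construction by which $Cy^n$ is obtained from $Cy^{n-1}\times I$ in \cite{BV1}. It gives an inequality that we apply inside an end block of the graph. For the upper bound we pass from the complete graph to $\Gamma$ one node at a time and estimate the loss at each step. As in \cite{A}, we compare the contributions of individual shavings. Section \ref{bounds} ends with examples showing the limits of such statements.

\section{Face polynomials}

Let $P$ be a simple $n$-polytope with $f_i$ faces of dimension $i$. Its $h$- and $\gamma$-vectors are determined by
\[
\sum_{i=0}^n f_i(t-1)^i=\sum_{i=0}^n h_it^i=\sum_{i=0}^{\lfloor n/2\rfloor}\gamma_it^i(1+t)^{n-2i},
\]
and $g_0=1$, $g_i=h_i-h_{i-1}$ for $1\leq i\leq n/2$. Put $\gamma(P)=\sum_i\gamma_i\tau^i$. This polynomial has constant term $1$ and is multiplicative on products. For the interval and the simplex,
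\[
\gamma(I)=1,\qquad \gamma(\Delta^j)=\sum_{0\leq s\leq j/2}(-1)^s\binom{j-s}{s}\tau^s.
\]
All inequalities between polynomials or vectors are meant coefficientwise.

\begin{lem}[{\cite[Lemma 1]{BV1}}]\label{ghf}
If $P$ and $Q$ are simple $n$-polytopes and $\gamma(P)\leq\gamma(Q)$, then $g(P)\leq g(Q)$, $h(P)\leq h(Q)$ and $f(P)\leq f(Q)$.
\end{lem}

\section{Nestohedra and graph-associahedra}

We recall the standard notions; see \cite{P,PRW,A}.

\begin{defn}
A \emph{building set} on a finite set $V$ is a family $B$ of nonempty subsets of $V$ that contains all singletons and the union of any two intersecting members. It is \emph{connected} if $V\in B$. It is \emph{flag} if every member other than a singleton is a disjoint union of two members.
\end{defn}

For connected $B$, the \emph{nestohedron} $P_B=\sum_{S\in B}\operatorname{conv}\{e_i:i\in S\}$ is a simple polytope of dimension $|V|-1$, whose facets correspond to the members other than $V$. It is a flag polytope exactly when $B$ is flag \cite[Section 2]{A}. We write $\gamma(B)=\gamma(P_B)$.

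For $A\in B$ and for any proper subset $S\subset V$, the \emph{restriction} and the \emph{contraction} are
\[
B|_A=\{T\in B:T\subseteq A\},\qquad B/S=\{T\setminus S:T\in B,\ T\not\subseteq S\}.
\]
If $B$ is a connected flag building set, then so are these. Indeed, to split a member of $B/S$, represent it as $T\setminus S$ with $T\in B$ minimal, and split $T$.

All graphs are finite and simple. A \emph{tube} of $\Gamma$ is a nonempty set $A$ of nodes such that the induced graph $\Gamma|_A$ is connected. The tubes form a flag building set $B(\Gamma)$. For connected $\Gamma$ we put $P_\Gamma=P_{B(\Gamma)}$ and $\gamma(\Gamma)=\gamma(P_\Gamma)$.

The \emph{boundary} $\partial A$ of a proper tube is the set of nodes outside $A$ with a neighbour in $A$. The graph $\Gamma/A$ is obtained by deleting $A$ and joining every two nodes of $\partial A$. Then $B(\Gamma)|_A=B(\Gamma|_A)$ and $B(\Gamma)/A=B(\Gamma/A)$. For an edge $uv$ we denote by $\Gamma_{uv}$ the graph obtained by merging $u$ and $v$ into one node $w$.

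A graph is \emph{2-connected} if it is connected, has at least three nodes and has no cut node. A connected graph with a cut node has at least two \emph{end blocks}, that is, blocks containing exactly one cut node. If it has no bridges, all its blocks are 2-connected.

\begin{ex*}
For $0\leq s\leq n$, let $E_s$ be obtained from $K_{n+1}$ by deleting all edges between $s$ chosen nodes. Then $E_0=E_1=K_{n+1}$ and $Sp^n_k=P_{E_{n+1-k}}$.
\end{ex*}

\section{Technique}

\subsection{Shavings of flag nestohedra}

The first three statements are due to Volodin \cite{V}; see also \cite[Section 3]{A}.

\begin{thm}\label{mono}
If $B\subseteq B'$ are connected flag building sets on $V$, then $0\leq\gamma(B)\leq\gamma(B')$.
\end{thm}

\begin{prop}\label{step}
Let $B$ and $B\cup\{S\}$ be connected flag building sets, where $S=A\sqcup A'\notin B$ and $A,A'\in B$. Then
\[
\gamma(B\cup\{S\})=\gamma(B)+\tau\,\gamma(B|_A)\gamma(B|_{A'})\gamma(B/S).
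\]
\end{prop}

We include the proof of the next lemma because we also need it for disconnected building sets.

\begin{lem}\label{chain}
If $B\subseteq B'$ are flag building sets on $V$, then one can pass from $B$ to $B'$ through flag building sets, adding one member at a time.
\end{lem}
\begin{proof}
Suppose $B\neq B'$. A minimal member of $B'\setminus B$ is a disjoint union of two members of $B$. Among the members of $B'\setminus B$ with this property, take a maximal one, $S=A\sqcup A'$. Let $T\in B$ meet $S$, say $T\cap A\neq\emptyset$. If $T$ also meets $A'$, then $T\cup S\in B$. Otherwise $T\cup S=(T\cup A)\sqcup A'\in B'$, and by maximality this set equals $S$ or lies in $B$. So $B\cup\{S\}$ is a flag building set, and we repeat the argument.
\end{proof}

By Proposition \ref{step}, each step raises $\gamma_1$ by one in the connected case. Hence $\gamma(B)\neq\gamma(B')$ in Theorem \ref{mono} whenever $B\neq B'$.

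\begin{lem}\label{gain}
If $B\subseteq B'$ are connected flag building sets on $V$, then
\[
\gamma(B')\geq\gamma(B)+\tau\sum_S\gamma(B|_A)\gamma(B|_{A'})\gamma(B/S),
\]
where $S$ runs over the members of $B'\setminus B$ of the form $A\sqcup A'$ with $A,A'\in B$.
\end{lem}
\begin{proof}
Take a sequence given by Lemma \ref{chain}. Every step has a nonnegative contribution. A set $S=A\sqcup A'$ from the sum is added to some $\tilde B\supseteq B$ and contributes $\tau\gamma(\tilde B|_A)\gamma(\tilde B|_{A'})\gamma(\tilde B/S)$. Apply Theorem \ref{mono} to each factor.
\end{proof}

\subsection{Merging the ends of an edge}

\begin{cons}\label{merge}
Let $uv$ be an edge of a connected graph $\Gamma$, and put $\Gamma'=\Gamma_{uv}$. A \emph{term} is a pair $(x,A)$, where $x\in\{u,v\}$ and $A$ is a tube of $\Gamma-u-v$ containing a neighbour of $x$. Its \emph{size} is $|A|$ and its \emph{weight} is $\gamma(\Gamma|_A)\gamma(\Gamma'/A)$. Let $W$ be the sum of the weights of all terms.
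\end{cons}

\begin{lem}\label{edge}
We have $\gamma(\Gamma)\geq\gamma(\Gamma')+\tau W$.
\end{lem}
\begin{proof}
Let $B$ consist of $\{u\}$, $\{v\}$ and the preimages of the tubes of $\Gamma'$ under the merging map. It is a connected flag building set contained in $B(\Gamma)$. It arises by substituting the building set of an interval for the node $w$. By a result of Erokhovets (see \cite[Section 4.3]{BV1}), $P_B$ is therefore combinatorially equivalent to $P_{\Gamma'}\times I$. So $\gamma(B)=\gamma(\Gamma')$.

Different terms $(x,A)$ give different sets $S=A\sqcup\{x\}\in B(\Gamma)\setminus B$. We have $B|_A=B(\Gamma|_A)$. Also, $B/S$ becomes $B(\Gamma')/A$ when the remaining end of $uv$ is renamed $w$. Now apply Lemma \ref{gain}.
\end{proof}

\subsection{Cones over building sets}

\begin{cons}\label{cone}
Let $D$ be a flag building set, not necessarily connected, on a set $U$ with $n$ elements. For $v\notin U$ and $Y\subsetneq U$, put
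\[
C(D,Y)=D\cup\{\{v\}\}\cup\{X\cup\{v\}:X\subseteq U,\ X\not\subseteq Y\}.
\]
This is a connected building set on $U\cup\{v\}$. It is flag, because from a set $X\not\subseteq Y$ with $|X|\geq2$ one can remove an element while keeping an element outside $Y$. Put
\[
\delta(D,Y)=\gamma(C(D,\emptyset))-\gamma(C(D,Y)).
\]
Let $D_0$ consist of the singletons of $U$. For fixed $n$, the polynomial $\delta(D_0,Y)$ depends only on $y=|Y|$. We denote it by $\lambda_y$.
\end{cons}

Since $C(D_0,Y)$ decreases as $Y$ increases, Theorem \ref{mono} gives
\begin{equation}\label{incr}
0=\lambda_0\leq\lambda_1\leq\dots\leq\lambda_{n-1}.
\end{equation}

\begin{lem}\label{loss}
We have $\delta(D,Y)\geq\lambda_{|Y|}$. Equality holds if no member of $D\setminus D_0$ is contained in $Y$. Equality fails if some member of $D\setminus D_0$ is a proper subset of $Y$.
\end{lem}
\begin{proof}
Pass from $D_0$ to $D$ as in Lemma \ref{chain}. Adding $S=A\sqcup A'$ to an intermediate building set $D'$ adds the single member $S$ to both $C(D',\emptyset)$ and $C(D',Y)$. By Proposition \ref{step}, $\delta$ changes by
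\[
\tau\,\gamma(D'|_A)\gamma(D'|_{A'})\Bigl(\gamma\bigl(C(D',\emptyset)/S\bigr)-\gamma\bigl(C(D',Y)/S\bigr)\Bigr).
\]
The first contraction contains the second, so the change is nonnegative by Theorem \ref{mono}.

If $S\not\subseteq Y$, then $X\cup S\cup\{v\}\in C(D',Y)$ for every $X\subseteq U$. So the contractions coincide and the change is zero. If $S\subsetneq Y$ and $x\in Y\setminus S$, then $\{x,v\}$ belongs only to the first contraction, and the change is nonzero.
\end{proof}

\section{Inductive formulas and inequalities}

\subsection{Associahedra and cyclohedra}

It is convenient to index by the number of nodes. Put $a_j=\gamma(As^{j-1})$ and $c_j=\gamma(Cy^{j-1})$, where $a_1=a_2=c_1=c_2=1$. We use the following facts from \cite[Sections 5 and 6]{BV1}:
\begin{gather}
a_{j+1}=a_j+\tau\sum_{i=1}^{j-1}a_ia_{j-i},\qquad c_{j+1}=c_j+2\tau\sum_{i=1}^{j-1}a_ic_{j-i};\label{rec}\\
\gamma_i(Cy^n)=(i+1)\gamma_i(As^n)=\frac{n!}{i!\,i!\,(n-2i)!};\label{explicit}\\
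\gamma(\Gamma)\geq a_j\quad\text{for every connected graph $\Gamma$ with $j$ nodes.}\label{path}
\end{gather}
Also, if $H^+$ is obtained from a connected graph $H$ by attaching a pendant node $w$ to a node $r$, then
\begin{equation}\label{leaf}
\gamma(H^+)=\gamma(H)+\tau\sum_A\gamma(H|_A)\gamma(H/A),
\end{equation}
where $A$ runs over the proper tubes of $H$ containing $r$.

\begin{lem}\label{num}
For $j\geq1$ we have $a_j\leq a_{j+1}$, $\ \tau a_j\leq a_{j+2}$ and $c_{j+1}\leq2(1+\tau)c_j$.
\end{lem}
\begin{proof}
The first two inequalities follow from \eqref{rec}. For the third, the constant terms are $1$ and $2$. Let $i\geq1$ and $d=j-2i\geq0$. By \eqref{explicit}, the inequality at $\tau^i$ is $j\leq2d+2i^2/(d+1)$, that is, $2i\leq d+2i^2/(d+1)$. This is clear for $d=0$. For $d\geq1$ the right side is at least $(d+1)/2+2i^2/(d+1)\geq2i$.
\end{proof}

\subsection{Tubes of bridgeless graphs}

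Call a connected graph \emph{admissible} if it has no bridges or has at most two nodes.

\begin{lem}\label{graph}
Let $\Gamma$ be a connected bridgeless graph and $A$ a proper tube.
\begin{enumerate}
\item[1)] Every bridge of $\Gamma/A$ has both ends in $\partial A$. If $|\partial A|\geq3$, then $\Gamma/A$ has no bridges.
\item[2)] If $\Gamma$ is 2-connected, then $\Gamma/A$ is admissible. If, moreover, at least two nodes lie outside $A$, then $|\partial A|\geq2$.
\item[3)] If $\Gamma$ is 2-connected with at least four nodes, then every node $u$ has at least two neighbours $v$ such that $\Gamma-u-v$ is connected. For each such $v$, the graph $\Gamma_{uv}$ is 2-connected.
\end{enumerate}
\end{lem}
\begin{proof}
1) An edge $e$ of $\Gamma/A$ with an end outside $\partial A$ is an edge of $\Gamma$, so it lies on a cycle of $\Gamma$. Replace each passage of this cycle through $A$ by an edge inside $\partial A$. The result is a closed walk using $e$ exactly once, so $e$ is not a bridge. If $|\partial A|\geq3$, the edges inside $\partial A$ lie in triangles.

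2) For $x\notin A$ the graph $\Gamma-x$ is connected, so $(\Gamma/A)-x$ is connected or empty. Thus $\Gamma/A$ has no cut node and is admissible. If two nodes lie outside $A$, a unique boundary node would be a cut node of $\Gamma$.

3) If $\Gamma-u$ has no cut node, every neighbour of $u$ will do. Otherwise, each end block of $\Gamma-u$ contains a neighbour of $u$ that is not a cut node of $\Gamma-u$; if it did not, its cut node would separate $\Gamma$. Finally, $\Gamma_{uv}-w=\Gamma-u-v$ is connected, and so is $\Gamma_{uv}-x=(\Gamma-x)_{uv}$ for $x\neq w$.
\end{proof}

\begin{defn}
Let $H$ be a connected bridgeless graph with $m\geq3$ nodes and a chosen node $r$. A tube $A$ of $H$ is \emph{rooted} if $r\in A$. A rooted tube is \emph{wide} if $|\partial A|\geq2$ or $|A|\geq m-1$. The pair $(H,r)$ is \emph{exceptional} if $m>3$ and $H$ has a triangle $rzx$ in which $r$ and $z$ have degree $2$ in $H$.
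\end{defn}

\begin{lem}\label{wide}
With this notation, and with $H^+$ as in \eqref{leaf}:
\begin{enumerate}
\item[1)] $H^+/A$ is admissible for every wide tube $A$;
\item[2)] there is a wide tube of each size $1,\dots,m$;
\item[3)] for $2\leq i\leq m-1$ there are at least two rooted tubes of size $i$, and at least two wide ones unless $i=2$ and $(H,r)$ is exceptional.
\end{enumerate}
\end{lem}
\begin{proof}
If $|A|\geq m-1$, then $H^+/A$ has at most two nodes. If $|\partial A|\geq2$, then $H^+/A$ is obtained from $H/A$ by joining $w$ to the clique $\partial A$. All edges inside $\partial A\cup\{w\}$ then lie in triangles, and 1) follows from Lemma \ref{graph}(1).

Let $A$ be a rooted tube of size $i$ that is not wide, so that $i\leq m-2$ and $\partial A=\{x\}$. A cycle meeting $A$ cannot leave $A\cup\{x\}$. Hence $H_1=H|_{A\cup\{x\}}$ is bridgeless. Either $H_1$ is a triangle, or it has at least four non-cut nodes: it is 2-connected with at least four nodes, or it has two end blocks with at least two non-cut nodes each.

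Every non-cut node $z\neq r,x$ of $H_1$ gives a rooted tube $(A\cup\{x\})\setminus\{z\}$ of size $i$. This tube is wide, since its boundary contains $z$ and a neighbour of $x$ outside $H_1$. So we obtain one wide tube of size $i$, and two unless $H_1$ is a triangle. If $H_1$ is a triangle, then $i=2$ and $(H,r)$ is exceptional.

Rooted tubes of every size exist, so 2) follows. For $2\leq i\leq m-1$, a wide tube of size $i-1$ has two boundary nodes, and hence extends to two rooted tubes of size $i$. If one of them is not wide, the preceding argument applies to it. This proves 3).
\end{proof}

\subsection{Bridgeless graphs}

\begin{lem}\label{lower}
Every admissible graph $\Gamma$ with $N$ nodes satisfies $\gamma(\Gamma)\geq c_N$. If $N\geq3$ and $\Gamma$ is not a cycle, the inequality is strict in each of the degrees $1,\dots,\lfloor(N-1)/2\rfloor$.
\end{lem}
\begin{proof}
We use induction on $N$ and, for fixed $N$, on the number of edges. We may assume that $N\geq4$ and that $\Gamma$ is not a cycle.

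Suppose that deleting some edge $xy$ leaves an admissible graph $\Gamma_0$. The contraction $B(\Gamma_0)/\{x,y\}$ is the building set of the connected graph $(\Gamma_0/\{x\})/\{y\}$. Lemma \ref{gain} and \eqref{path} give $\gamma(\Gamma)\geq c_N+\tau a_{N-2}$, which proves both claims by \eqref{explicit}. So we assume that there is no such edge. In particular, every Hamiltonian block of $\Gamma$ is a cycle.

In each case below we choose an edge $uv$ and apply Lemma \ref{edge}. Put $p_i=a_ic_{N-1-i}$, so that
\begin{equation}\label{target}
c_N=c_{N-1}+2\tau\sum_{i=1}^{N-2}p_i.
\end{equation}
Call a term $(x,A)$ \emph{good} if $\Gamma'/A$ is admissible. By \eqref{path} and induction, a good term of size $i$ has weight at least $p_i$.

\medskip\noindent\emph{Case 1: $\Gamma$ is 2-connected.}
Take a node $u$ of degree at least $3$, and take $v$ as in Lemma \ref{graph}(3). Then $\Gamma'$ is 2-connected, so all terms are good. The graph $\Gamma-u-v$ is connected and contains a neighbour of $v$ and two neighbours of $u$. Hence there are at least two terms of each size $1,\dots,N-2$, and at least three of size $1$. By \eqref{target}, $\gamma(\Gamma)\geq c_N+\tau c_{N-2}$, which proves both claims.

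\medskip
In the remaining cases, let $K$ be an end block of $\Gamma$ with cut node $r$. Let $H$ be obtained from $\Gamma$ by deleting the nodes of $K$ other than $r$. Then $H$ is connected and bridgeless, with $m\geq3$ nodes.

\medskip\noindent\emph{Case 2: $K$ has $s\geq5$ nodes.}
We choose an edge $uv$ of $K-r$ so that $K-u-v$ is connected, $K-v$ is not a path with ends $u,r$, and $K-u$ is not a path with ends $v,r$. If $K$ is a cycle, take $u$ and $v$ not adjacent to $r$. Otherwise take any $u\neq r$ and a node $v\neq r$ given by Lemma \ref{graph}(3). If $K-v$ were a path with ends $u,r$, then $r$ would be adjacent to $v$, so $K$ would be Hamiltonian and hence a cycle. The same argument applies to $K-u$.

The graph $K'=K_{uv}$ is 2-connected, so $\Gamma'$ is admissible. A shortest path from $u$ to $r$ in $K-v$ is induced, and so it misses some node of $K-v$. List the nodes of $\Gamma-u-v$ in the following order, keeping every initial segment connected:
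\begin{itemize}
\item the nodes of this path after $u$;
\item further nodes of $K-u-v$, until exactly one node $z$ of $K-u-v$ remains;
\item the nodes of $H-r$;
\item the node $z$.
\end{itemize}
Let $A_i$ consist of the first $i$ nodes. We check that each term $(u,A_i)$ is good.

If $r\notin A_i$, then $i\leq s-4$. So $K'/A_i$ has at least three nodes and is bridgeless by Lemma \ref{graph}(2). The graph $\Gamma'/A_i$ is its union with $H$, and is bridgeless too. If $r\in A_i$ and $i\leq N-4$, then $A_i$ misses $w$, $z$ and a node of $H$. Its boundary in $\Gamma'$ contains two nodes of $K'$, by Lemma \ref{graph}(2), and a node of $H-r$. So Lemma \ref{graph}(1) applies. If $i\geq N-3$, then $\Gamma'/A_i$ has at most two nodes.

The same construction works for $v$. Thus $W\geq2\sum_ip_i$ and $\gamma(\Gamma)\geq c_N$.

Since $\Gamma'$ has a cut node, the inequality $\gamma(\Gamma')\geq c_{N-1}$ is strict in degree $1$. The graph $\Gamma'/A_1$ is not a cycle: it contains $K_4$ if $A_1=\{r\}$, and has the cut node $r$ otherwise. So the weight of $(u,A_1)$ exceeds $p_1$ in degrees $1,\dots,\lfloor(N-3)/2\rfloor$. After multiplication by $\tau$, this gives strictness in all remaining degrees.

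\medskip\noindent\emph{Case 3: $K$ has four nodes.}
Then $K$ is Hamiltonian, so it is a cycle $ruvq$. Here $N=m+3$, and $\Gamma'$ is the union of $H$ and the triangle $rwq$, so it is admissible. There are three kinds of terms.
\begin{itemize}
\item The terms $(u,A)$, where $A$ is a rooted tube of $H$. They are good, because either the boundary of $A$ in $\Gamma'$ contains $w$, $q$ and a node of $H$, or $\Gamma'/A$ has two nodes.
\item The term $(v,\{q\})$. Its weight is $\gamma(H^+)\geq\gamma(H)\geq c_m$.
\item The terms $(u,A\cup\{q\})$ and $(v,A\cup\{q\})$, where $A$ is a rooted tube of $H$. Since $\Gamma'/(A\cup\{q\})=H^+/A$, they are good when $A$ is wide. For $|A|=m$ each has weight $\gamma(H^+)$.
\end{itemize}
By Lemma \ref{wide}, there are at least four good terms of each size $2\leq i\leq m$. For $i<m$ they come from two rooted tubes of size $i$ and a wide tube of size $i-1$. For $i=m$ they come from two rooted tubes of size $m-1$.

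In \eqref{leaf}, take one rooted tube of each size $1,\dots,m-1$ and a second one of size $m-1$. By \eqref{rec} and \eqref{path}, this gives $\gamma(H^+)\geq a_{m+1}+\tau a_{m-1}$. Since $p_{m+1}=a_{m+1}$, we obtain
\[
W\geq p_1+c_m+4\sum_{i=2}^mp_i+2p_{m+1}+2\tau a_{m-1}.
\]
On the other hand, \eqref{rec} and $\tau a_j\leq a_{j+2}$ give
\[
p_1=c_{m+1}=c_m+2\tau\sum_{j=1}^{m-2}a_jc_{m-j}+2\tau a_{m-1}\leq c_m+2\sum_{i=3}^mp_i+2\tau a_{m-1}.
\]
Hence $W\geq2\sum_{i=1}^{m+1}p_i$ and $\gamma(\Gamma)\geq c_N$. Strictness follows as in Case 2, because $\Gamma'$ has a cut node and $\Gamma'/\{r\}$ contains $K_4$.

\medskip\noindent\emph{Case 4: $K$ is a triangle $ruv$.}
Here $N=m+2$ and $\Gamma'=H^+$, which has a bridge. We have $W=2X$, where
\[
X=\sum_{A\text{ rooted}}\gamma(H|_A)\gamma(H^+/A).
\]
We claim that
\begin{equation}\label{X}
X\geq p_1+2\sum_{i=2}^{m-1}p_i+c_m.
\end{equation}
The tube of size $m$ contributes $\gamma(H)\geq c_m$. The wide tubes of Lemma \ref{wide} supply all the other summands, except for one copy of $p_2=c_{m-1}$ when $(H,r)$ is exceptional.

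In the exceptional case, let $rzx$ be the triangle from the definition. The graph $R=H-r-z$ is connected and bridgeless, and $x$ has two neighbours $x_1,x_2$ in $R$. We use $\{r,x,x_1\}$ and $\{r,x,x_2\}$ as the two wide tubes of size $3$. Two further tubes are then unused. The tube $\{r,z\}$ contributes at least $\gamma(R)\geq c_{m-2}$ by \eqref{leaf}, since $H^+/\{r,z\}$ is $R$ with a pendant node. The wide tube $\{r,z,x\}$ induces a triangle and contributes at least $(1+2\tau)c_{m-2}$. Together they give at least $2(1+\tau)c_{m-2}\geq c_{m-1}$, by Lemma \ref{num}. This proves \eqref{X}.

Next, take in \eqref{leaf} the tube $\{r\}$ and two rooted tubes of size $m-1$. We get
\[
\gamma(\Gamma')\geq c_m+\tau+2\tau a_{m-1}.
\]
Also, \eqref{rec} and $a_{i-1}\leq a_i$ give
\[
c_{m+1}=c_m+2\tau a_{m-1}+2\tau\sum_{i=2}^{m-1}a_{i-1}c_{m+1-i}\leq c_m+2\tau a_{m-1}+2\tau\sum_{i=2}^{m-1}p_i.
\]
Combining these two inequalities with \eqref{X}, and using $p_m=a_m$, we obtain
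\[
\gamma(\Gamma)\geq\gamma(\Gamma')+2\tau X\geq c_{m+1}+2\tau\sum_{i=1}^{m-1}p_i+2\tau c_m+\tau=c_N+\tau+2\tau(c_m-a_m).
\]
By \eqref{explicit}, the excess over $c_N$ is positive in all degrees $1,\dots,\lfloor(N-1)/2\rfloor$.
\end{proof}

\subsection{Complete split graphs}

\begin{prop}\label{lambda}
For $0\leq y\leq n-1$,
\[
\lambda_y=\gamma(E_y)-\gamma(E_{y+1})=\tau\sum_{j=1}^y\binom yj\gamma(\Delta^{j-1})\gamma(Pe^{n-1-j}).
\]
\end{prop}
\begin{proof}
Let $|Y|=y$, and let $D$ consist of the singletons and the subsets of $U$ not contained in $Y$. This is the building set of the complete graph on $U$ with the edges inside $Y$ deleted. Then $C(D,\emptyset)=B(E_y)$ and $C(D,Y)=B(E_{y+1})$. So the first equality follows from Lemma \ref{loss}.

For the second, pass from $C(D_0,Y)$ to $C(D_0,\emptyset)$ by adding the sets $T=Z\cup\{v\}$, $\emptyset\neq Z\subseteq Y$, in order of decreasing size. Every intermediate family $B$ is a connected building set. When $T$ is added to $B$, the only members of $B$ inside $T$ are singletons. By \cite{FM} (see \cite[Theorem 3]{BV1}), the step shaves the intersection $G$ of the facets corresponding to these singletons.

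If $|Z|=j$, the face $G$ has codimension $j+1$ and is combinatorially equivalent to $P_{B/T}$. This polytope is $Pe^{n-1-j}$, because all proper supersets of $T$ lie in $B$. Shaving a face $G$ of codimension $j+1$ of a simple polytope adds $\tau\gamma(G)\gamma(\Delta^{j-1})$ to its $\gamma$-polynomial \cite[Section 1.6]{BP}. Summing over $Z$ gives the formula.
\end{proof}

\begin{lem}\label{upper}
Let $\Gamma$ be a connected graph on $[n+1]$. Let $Y_v$ be the set of nodes $u<v$ not adjacent to $v$, and put $y_v=|Y_v|$. Then
\[
\gamma(\Gamma)\leq\gamma(Pe^n)-\sum_{v=1}^{n+1}\lambda_{y_v}.
\]
Equality holds if $\Gamma$ is complete multipartite. If equality holds, then every $Y_v$ with $y_v\geq3$ is an independent set.
\end{lem}
\begin{proof}
Let $\Gamma_0=K_{n+1}$, and obtain $\Gamma_v$ from $\Gamma_{v-1}$ by deleting the edges between $v$ and $Y_v$. Then $\Gamma_{n+1}=\Gamma$, and all these graphs are connected.

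Fix $v$, and put $U=[n+1]\setminus\{v\}$ and $D=B(\Gamma_{v-1}|_U)$. Since $v$ has a neighbour in $\Gamma$, we have $Y_v\neq U$. In $\Gamma_{v-1}$ the node $v$ is adjacent to all other nodes, so $B(\Gamma_{v-1})=C(D,\emptyset)$. A tube of $\Gamma_v$ that properly contains $\{v\}$ contains a neighbour of $v$, so $B(\Gamma_v)\subseteq C(D,Y_v)$. Theorem \ref{mono} and Lemma \ref{loss} give
\begin{equation}\label{onestep}
\gamma(\Gamma_{v-1})-\gamma(\Gamma_v)\geq\delta(D,Y_v)\geq\lambda_{y_v}.
\end{equation}
Summing over $v$ proves the inequality. If $y_v\geq3$ and $Y_v$ contains an edge of $\Gamma$, then this edge is a member of $D$ properly contained in $Y_v$. In that case equality fails by Lemma \ref{loss}.

Let $\Gamma$ be complete multipartite. Then $Y_v$ is independent in $\Gamma_{v-1}$, so the second inequality in \eqref{onestep} is an equality. If $X\subseteq U$ and $X\not\subseteq Y_v$, then $X\cup\{v\}$ contains a node larger than $v$ or meets two parts of $\Gamma$. In both cases it is a tube of $\Gamma_v$. Hence $B(\Gamma_v)=C(D,Y_v)$, and the first inequality is an equality too.
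\end{proof}

Lemma \ref{upper} and Proposition \ref{lambda} prove part 3) of the main theorem.

\section{Bounds of face polynomials}\label{bounds}

We can now prove parts 1) and 2), together with the bounds for the other face vectors. The bounds for $h$-vectors are also bounds for the Betti numbers of the corresponding toric manifolds.

\begin{thm}\label{cy}
Let $\Gamma$ be a connected bridgeless graph on $[n+1]$, $n\geq2$. For each $\varphi\in\{\gamma,g,h,f\}$,
\[
\varphi_i(Cy^n)\leq\varphi_i(P_\Gamma)\leq\varphi_i(Pe^n).
\]
If $\gamma_i(P_\Gamma)=\gamma_i(Cy^n)$ for some $1\leq i\leq\lfloor n/2\rfloor$, then $\Gamma$ is a cycle.
\end{thm}

\begin{thm}\label{sp}
Let $\Gamma$ be a connected $k$-degenerate graph on $[n+1]$, $1\leq k\leq n$. For each $\varphi\in\{\gamma,g,h,f\}$,
\[
\varphi_i(As^n)\leq\varphi_i(P_\Gamma)\leq\varphi_i(Sp^n_k).
\]
If $k\leq n-3$ and $\gamma(P_\Gamma)=\gamma(Sp^n_k)$, then $\Gamma\cong E_{n+1-k}$.
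\end{thm}

\begin{proof}[Proof of Theorem \ref{cy}]
Combine Lemma \ref{lower}, Theorem \ref{mono} and Lemma \ref{ghf}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sp}]
By Lemma \ref{ghf} it suffices to treat $\gamma$. The lower bound is \eqref{path}. Renumber the nodes, starting from $n+1$, so that each $v$ has the smallest degree in $\Gamma|_{[v]}$. Then $y_v\geq v-1-k$. Lemma \ref{upper}, \eqref{incr} and Proposition \ref{lambda} give
\[
\gamma(\Gamma)\leq\gamma(Pe^n)-\sum_{y=1}^{n-k}\lambda_y=\gamma(E_{n+1-k}).
\]
Suppose that equality holds and $k\leq n-3$. Then $y_{n+1}\geq n-k\geq3$, so by Lemma \ref{upper} the set $Y_{n+1}\cup\{n+1\}$ is independent. It has at least $n+1-k$ nodes. Thus $\Gamma$ is a spanning subgraph of a copy of $E_{n+1-k}$. Their $\gamma$-polynomials agree, so their building sets agree, and the graphs coincide.
\end{proof}

All four bounds are attained within the stated classes. Summing the formula of Proposition \ref{lambda} gives the new upper bound explicitly:
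\[
\gamma(Sp^n_k)=\gamma(Pe^n)-\tau\sum_{j=1}^{n-k}\binom{n+1-k}{j+1}\gamma(\Delta^{j-1})\gamma(Pe^{n-1-j}).
\]
For $n=4$ and $k=1,2,3,4$, the $\gamma$-vectors are $(1,11,5)$, $(1,18,10)$, $(1,21,14)$ and $(1,22,16)$.

\begin{rem}
The same proof gives the sharp bound when $\Gamma$ is $k$-degenerate and also contains no $K_{l+1}$, $l\geq2$. In the numbering above, $y_v+1\geq v/l$. Otherwise any $l$ or fewer nodes of $\Gamma|_{[v]}$ would have a common neighbour, and a $K_{l+1}$ could be built greedily. Hence
\[
y_v\geq\max(v-1-k,\ \lceil v/l\rceil-1).
\]
Distribute the nodes $1,2,\dots$ cyclically among $l$ parts as long as $v-\lceil v/l\rceil\leq k$, and put all later nodes into the last part used. The resulting complete multipartite graph $M$ belongs to the class and attains this lower bound on $y_v$ for every $v$. So $\gamma(\Gamma)\leq\gamma(M)$ by Lemma \ref{upper} and \eqref{incr}. For example, $M=K_{k,n+1-k}$ when $l=2$ and $2k\leq n+1$.
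\end{rem}

\begin{rem}
The degeneracy in Theorem \ref{sp} cannot be replaced by the number of edges, because a largest $\gamma$-vector then need not exist. (A similar phenomenon for node reliability is shown in \cite{GJL}.) Let $n\geq12$ be even, and delete six edges from $K_{n+1}$. Each deleted edge is a disconnected set, and two deleted edges with a common end give one more. So $\gamma_1$ is largest exactly when the six edges are disjoint. Call this graph $M$. The graph $E_4$ has the same number of edges, and
\[
\gamma(E_4)-\gamma(M)=6\lambda_1-(\lambda_1+\lambda_2+\lambda_3)=-4\tau\gamma(Pe^{n-3})-\tau(1-\tau)\gamma(Pe^{n-4}).
\]
The coefficient of $\tau^{n/2}$ here is $\gamma_{n/2-2}(Pe^{n-4})>0$.
\end{rem}

\begin{rem}
A single bridge can destroy the bound of Theorem \ref{cy}, even when the number of facets satisfies it. By \eqref{leaf}, a 4-cycle with a pendant node has $\gamma$-vector $(1,12,5)$, while that of $Cy^4$ is $(1,12,6)$. Nor is it enough to assume that all degrees are at least $2$. For $N\geq6$, the graph on $N$ nodes formed by two triangles joined by a path has $(N-1)(N+6)/2$ tubes (cf.\ \cite{AD}), fewer than the $N^2-N+1$ tubes of the cycle. We do not determine the sharp lower bound for 3-connected graphs. Already for $\gamma_1$, this is posed as a problem in \cite{D2}.
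\end{rem}

\end{document}
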